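\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\e{\varepsilon}
\def\l{\lambda}
\def\f{\varphi}
\def\o{\omega}
\def\t{\theta}
\def\db{\overline{\partial}}
\def\dd{\mathfrak{d}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\title[Transcendental Morse inequalities on non-K\"ahler manifolds]
{Transcendental Morse inequalities on non-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove transcendental holomorphic Morse inequalities in all degrees on every
compact complex $n$-fold of algebraic dimension at least $n-2$, and on several
other classes of manifolds. No K\"ahler or bounded mass assumption is made.
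It follows that, on these manifolds, a closed $(1,1)$-form with positive Morse
integral is cohomologous to a positive current whose Monge-Amp\`ere measure
dominates any given volume form of that mass. This is the volume estimate in a
conjecture of J.-P.Demailly.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n\geq 2$ and let
$\t$ be a smooth closed real $(1,1)$-form on $X$. For a volume form $\mu$,
consider the Monge-Amp\`ere inequality
$$
[MA](X,\t,\mu) \hskip1.5cm
\t_{\f}:=\t+dd^c\f\geq 0 \; \; \text{ and } \; \; (\t_{\f})_{ac}^n\geq \mu .
$$
Here $dd^c=\frac{i}{2\pi}\partial\db$ and $T_{ac}$ is the absolutely continuous
part of a positive current $T$.

When $\t$ is a K\"ahler form, the theorem of S.-T.Yau [19] gives a solution as
soon as $\mu(X)\leq\int_X\t^n$, and V.Guedj and A.Zeriahi [10] have described the
singular measures which are reached by potentials of finite energy. These results
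start from a positive form. We are interested here in the step that comes before:
to decide, from a representative $\t$ of arbitrary signature, whether the class
contains a positive current, and how much Monge-Amp\`ere mass it can carry.

Let $X(\t,q)$ be the open set where $\t$ is nondegenerate with exactly $q$
negative eigenvalues, and set
$$
M_q(\t):=\int_{X(\t,q)}|\t^n|, \qquad
S_q(\t):=\sum_{j=0}^q(-1)^{q-j}M_j(\t),
$$
with $M_{-1}=S_{-1}=0$. The {\it Morse integral} of $\t$ is
$m(\t):=M_0(\t)-M_1(\t)$. For integral classes the question is answered by the
holomorphic Morse inequalities [6].

\begin{thm}[Demailly, 1985]
If $\t$ is the curvature form of a holomorphic line bundle $L$, then for
$0\leq q\leq n$,
$$
\sum_{j=0}^q(-1)^{q-j}h^j(X,L^k)\leq \frac{k^n}{n!}S_q(\t)+o(k^n).
$$
In particular the volume of $L$ is at least $m(\t)$.
\end{thm}

Conjecture 10.1(i) in [4] predicts that integrality is superfluous: on any compact
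complex manifold, if $m(\t)>0$ then the class of $\t$ should contain a K\"ahler
current and have volume at least $m(\t)$. The version for a difference of nef
classes on a K\"ahler manifold is a theorem of V.Tosatti [16]. The closest result
to ours is due to B.Liu, X.Ma, G.Marinescu and X.Qin [12].

\begin{thm}[Liu-Ma-Marinescu-Qin, 2026]
The conjecture holds if $X$ is Moishezon, or if $X$ is K\"ahler and has dimension
at most $3$ or algebraic dimension at least $n-1$. Under a nonvanishing hypothesis
for canonical bundles, it holds on all manifolds bimeromorphic to K\"ahler ones.
\end{thm}

Theorem 0.1 needs no K\"ahler metric, which is why it can be used to recognize
Moishezon manifolds. The purpose of this article is to obtain transcendental
inequalities with the same feature. We write $a(X)$ for the algebraic dimension
of $X$.

\begin{thm}[MAIN THEOREM]
Assume $a(X)\geq n-2$, and let $\t$ be any smooth closed real $(1,1)$-form on $X$.

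1) For all $\f\in{\mathcal C}^{\infty}(X,\R)$ and $0\leq q\leq n$,
$$
S_q(\t)+S_{q-1}(\t_{\f})\geq 0 .
$$

2) If $m(\t)>0$, then $[MA](X,\t,\mu)$ has a solution for every smooth volume
form $\mu$ with $\mu(X)\leq m(\t)$. In particular the class of $\t$ contains a
closed positive current $T$ such that $\int_XT_{ac}^n\geq m(\t)$.
\end{thm}

For a line bundle, 1) is the sum of the inequalities of Theorem 0.1 in degrees $q$
and $q-1$, written for two different metrics. Conversely 1) yields strong Morse
inequalities for the class of $\t$ (corollary 6.1). The theorem applies to all
threefolds with a nonconstant meromorphic function. It also holds for manifolds
fibred over a projective base in tori, K\"ahler Calabi-Yau manifolds or K\"ahler
threefolds (theorem 4.3).

This falls short of the full conjecture in two respects:

-We do not treat arbitrary $X$. We need to make the classes in $H^2(X,\OO_X)$
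vanish off an analytic set, after passing to suitable projective bundles.

-We obtain a positive current with the conjectured mass, but we do not prove that
the class contains a K\"ahler current. That step would follow from a conjecture of
S.Boucksom [3]. It is known when $X$ has the bounded mass property [5], a property
which fails on some of our manifolds, such as the standard Hopf threefold [18].

\vskip.2cm

Our strategy owes much to [12]. Approximating $k\t$ by the curvature of
non-holomorphic line bundles goes back to L.Laeng and Demailly (see [7]). The
following ideas appear in [12], for K\"ahler manifolds and $q=1$: pushing the
$(0,2)$-curvature towards a divisor, comparing two weights which agree near it,
descending from projective bundles, and using the hard Lefschetz theorem. We add
two ingredients. The first is a twisted mapping cone, which is a true complex
although the line bundle is not holomorphic; it treats all degrees at once, for
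any Hermitian metric. The second is a way to kill $H^2(X,\OO_X)$ along the fibres
of the algebraic reduction, where Serre duality replaces Hodge theory.

The article is organized as follows. In {\it section 1} we count small eigenvalues
of Dolbeault Laplacians. The mapping cone is introduced in {\it section 2}. In
{\it section 3} we reduce assertion 1) to a condition on coherent sheaves, which we
verify for fibrations in {\it section 4}. Assertion 2) is deduced by duality in
{\it section 5}, and {\it section 6} contains some applications.

\section{Counting small eigenvalues}

We fix a Gauduchon metric $\o$ on $X$, i.e. a Hermitian form with $dd^c\o^{n-1}=0$
(see [9]). The function on Hermitian matrices which equals $|\det|$ on
nondegenerate matrices of index $q$ and $0$ elsewhere is continuous. Hence $M_q$
is continuous under uniform convergence of forms.

Given numbers $a(k,\l)$, with $k\in{\mathbb N}$ and $\l>0$, we write $a\sim c$ if
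$$
\lim_{\l\rightarrow0}\ \limsup_{k\rightarrow+\infty}
\left|\,n!\,k^{-n}a(k,\l)-c\,\right|=0 .
$$
The {\it counting function} of a sequence of nonnegative quadratic forms $Q_k$
with discrete spectrum is the number $a(k,\l)$ of eigenvalues of $Q_k$ which are
at most $\l k$. Assume that
\begin{equation}
\left|Q_k(s)^{1/2}-Q'_k(s)^{1/2}\right|\leq C||s||,
\end{equation}
with $C$ independent of $k$. The min-max principle gives
$a(k,\l/2)\leq a'(k,\l)\leq a(k,2\l)$ for large $k$, so that $a\sim c$ implies
$a'\sim c$.

We shall use Demailly's Weyl formula ([6], sections 2 and 3; see also [13],
section 3.2).

\begin{thm}
Let $F$ be a holomorphic Hermitian line bundle with curvature form $\t$ on a
Hermitian manifold, and let $U$ be a relatively compact open set with smooth
boundary. The counting function of $||\db s||^2+||\db^*s||^2$ on $F^k$-valued
$(0,q)$-forms on $U$, with Dirichlet boundary conditions, is
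$\sim\int_{U(\t,q)}|\t^n|$.
\end{thm}

Now let $L_k$ be smooth Hermitian line bundles on $X$, with unitary connections
$\nabla_k$ whose Chern forms satisfy
\begin{equation}
c_1(\nabla_k)=k\t+\beta_k, \qquad \sup_k||\beta_k||_{L^{\infty}}<+\infty .
\end{equation}
The real $2$-forms $\beta_k$ need not have type $(1,1)$. Let $D_k$ be the
$(0,1)$-part of $\nabla_k$, acting on the space ${\mathcal A}^q$ of smooth
$L_k$-valued $(0,q)$-forms. The following variant of theorem 1.1 is essentially
in [7].

\begin{lem}
The counting function of $Q_k(s):=||D_ks||^2+||D_k^*s||^2$ on ${\mathcal A}^q$
is $\sim M_q(\t)$.
\end{lem}

\begin{proof}
Call $U$ {\it small} if it has smooth boundary and is relatively compact in a
coordinate ball. On this ball $\t=dd^c\rho$, and $\beta_k=d\alpha_k$ with
$\alpha_k$ uniformly bounded on $U$, by the Poincar\'e homotopy formula. Thus $L_k$
is isometric on $U$ to the trivial bundle with metric $e^{-k\rho}$, in such a way
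that $D_k-\db$ is a uniformly bounded operator of order zero. By (1) and theorem
1.1, the Dirichlet counting function of $Q_k$ on $U$ is
$\sim\int_{U(\t,q)}|\t^n|$.

The lower bound follows by using finitely many disjoint small sets which fill $X$
up to a set of volume $\e$. For the upper bound, cover $X$ by finitely many small
sets $U_j$ whose volumes add up to at most $Vol(X)+\e$. Choose real functions
$\chi_j\in{\mathcal C}_c^{\infty}(U_j)$ with $\sum\chi_j^2=1$. Since
$\sum\chi_jd\chi_j=0$, we have
$$
\sum_j||\chi_js||^2=||s||^2 \; \; \text{ and } \; \;
\sum_jQ_k(\chi_js)\leq Q_k(s)+C||s||^2 .
$$
By min-max, the counting function on $X$ at $\l$ is at most the sum of those on
the $U_j$ at $\l+C/k$. It remains to let $\e\rightarrow0$.
\end{proof}

\section{An acyclic complex}

We say that $X$ {\it satisfies the Morse inequalities} if assertion 1) of Theorem
0.3 holds for all $\t$, $\f$ and $q$. The goal of this section is the following
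criterion.

\begin{thm}
Assume there is an effective divisor $Z$ such that the restriction map
$H^2(X,\OO)\rightarrow H^2(X\setminus Z,\OO)$ is zero. Then $X$ satisfies the
Morse inequalities.
\end{thm}

We first reduce to potentials which vanish near $Z$.

\begin{lem}
Let $\f\in{\mathcal C}^{\infty}(X,\R)$. There are smooth functions $v_{\delta}\geq0$,
each vanishing near $Z$, such that $M_j(\t_{v_{\delta}})\rightarrow M_j(\t_{\f})$
for all $j$ as $\delta\rightarrow0$.
\end{lem}

\begin{proof}
We can assume $\f\geq2$. Let $s_Z$ be the canonical section of $\OO(Z)$, and let
$\Theta$ be the curvature form of a smooth metric on this bundle. Fix a smooth
convex function $\chi$ with $\chi(x)=0$ for $x\leq-1$ and $\chi(x)=x$ for $x\geq1$.
Set
$$
g:=\f+\delta\log|s_Z|^2 \; \; \text{ and } \; \; v_{\delta}:=\chi\circ g .
$$
Outside $Z$ we have $\t_{v_{\delta}}=\alpha+\gamma$, where
$$
\alpha=\t+\chi'(g)(dd^c\f-\delta\Theta), \qquad
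\gamma=\chi''(g)\,dg\wedge d^cg .
$$
The form $\alpha$ is bounded uniformly in $\delta\leq 1$, and $\gamma\geq0$ has rank
at most one. Therefore $(\alpha+\gamma)^n=\alpha^n+n\alpha^{n-1}\wedge\gamma$. On
$(g>1)$ we have $\alpha+\gamma=\t_{\f}-\delta\Theta$. We infer
$$
|M_j(\t_{v_{\delta}})-M_j(\t_{\f}-\delta\Theta)|\leq
C\int_{(g\leq1)}\o^n+C\int_X\gamma\wedge\o^{n-1}.
$$
The first integral tends to $0$, since $g\rightarrow\f\geq2$ off $Z$. As $\o$ is
Gauduchon, $\int_X dd^cv_{\delta}\wedge\o^{n-1}=0$. By dominated convergence,
$$
\int_X\gamma\wedge\o^{n-1}=-\int_X\chi'(g)(dd^c\f-\delta\Theta)\wedge\o^{n-1}
\longrightarrow-\int_Xdd^c\f\wedge\o^{n-1}=0 .
$$
The lemma follows from the continuity of $M_j$.
\end{proof}

\begin{lem}
Under the assumption of theorem 2.1, let $K\subset X\setminus Z$ be compact. There
exist $(L_k,\nabla_k)$ satisfying (2) such that $\beta_k^{0,2}=0$ on $K$.
\end{lem}

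\begin{proof}
Choose smooth Hermitian line bundles $F_1,\ldots,F_b$ with unitary connections
whose Chern forms $\gamma_j$ give a basis of $H^2(X,\R)$. Adding $-2i\pi\alpha$ to
a connection, with $\alpha$ a real $1$-form, adds $d\alpha$ to its Chern form.

The form $\gamma_j^{0,2}$ is $\db$-closed, so $\gamma_j^{0,2}=\db u_j$ on
$X\setminus Z$ for some smooth $(0,1)$-form $u_j$. Let
$\kappa\in{\mathcal C}_c^{\infty}(X\setminus Z,\R)$ be equal to $1$ near $K$.
Replacing $\gamma_j$ by $\gamma_j-d(\kappa u_j+\kappa\overline{u_j})$, we can assume
that $\gamma_j^{0,2}=0$ on $K$.

Write $\t=\sum c_j\gamma_j+d\alpha$ with $c_j\in\R$. We take
$L_k:=\bigotimes_jF_j^{\lfloor kc_j\rfloor}$ and add $-2i\pi k\alpha$ to the product
connection. Then $\beta_k=\sum(\lfloor kc_j\rfloor-kc_j)\gamma_j$ has the required
properties.
\end{proof}

\begin{proof}[Proof of theorem 2.1]
By lemma 2.2 we can assume that $\f=v$ is nonnegative, with support
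$K\subset X\setminus Z$. Let $(L_k,\nabla_k)$ be given by lemma 2.3, and write
$D=D_k$. Then $D^2s=R\wedge s$, where $R=-2i\pi\beta_k^{0,2}$. This scalar
$(0,2)$-form is $\db$-closed, so that $D(R\wedge s)=R\wedge Ds$. It is bounded
uniformly in $k$ and it vanishes wherever $v\neq0$.

Set ${\mathcal K}^q:={\mathcal A}^q\oplus{\mathcal A}^{q-1}$ for $0\leq q\leq n+1$,
and define $\dd:{\mathcal K}^q\rightarrow{\mathcal K}^{q+1}$ by
$$
\dd(s,t):=(Ds-R\wedge t,\ s-Dt).
$$
We compute
$$
\dd^2(s,t)=\left(D^2s-D(R\wedge t)-R\wedge s+R\wedge Dt,\ -R\wedge t+D^2t\right)=0 .
$$
Thus $({\mathcal K}^{\bullet},\dd)$ is a complex. It is elliptic, since its symbol
is that of a sum of two Dolbeault complexes. It is also {\it acyclic}: if
$\dd(s,t)=0$ then $s=Dt$, hence $(s,t)=\dd(t,0)$.

We now put different metrics on the two summands. If $h_k$ is the metric of $L_k$,
let $||\cdot||_v$ be the $L^2$-norm defined by $e^{-kv}h_k$, and set
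$$
||(s,t)||^2:=||s||^2+||t||_v^2 .
$$
The connection $\nabla_k-k\partial v$ is unitary for $e^{-kv}h_k$. Its $(0,1)$-part
is still $D$ and its Chern form is $k\t_v+\beta_k$. Let $\dd_0(s,t):=(Ds,-Dt)$. By
lemma 1.2, applied to each summand, the counting function of
$||\dd_0x||^2+||\dd_0^*x||^2$ on ${\mathcal K}^q$ is $\sim M_q(\t)+M_{q-1}(\t_v)$.

The operator $\dd-\dd_0$ is bounded uniformly in $k$. Indeed
$$
||s||_v\leq||s|| \; \; \text{ and } \; \; ||R\wedge t||\leq C||t||_v .
$$
The first inequality holds because $v\geq0$, and the second because $v=0$ wherever
$R\neq0$. The adjoint of $\dd-\dd_0$ has the same norm, so (1) applies. Let $E^q$
be the sum of the eigenspaces of $\dd\dd^*+\dd^*\dd$ in ${\mathcal K}^q$ with
eigenvalues at most $\l k$. We obtain
\begin{equation}
\dim E^q\sim M_q(\t)+M_{q-1}(\t_v).
\end{equation}

By Hodge theory, $(E^{\bullet},\dd)$ is a finite dimensional complex with the same
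cohomology as ${\mathcal K}^{\bullet}$. It is therefore exact, so
$$
\sum_{j=0}^q(-1)^{q-j}\dim E^j=\dim\dd(E^q)\geq0 .
$$
Together with (3) this yields $S_q(\t)+S_{q-1}(\t_v)\geq0$.
\end{proof}

\section{Projective bundles and coherent sheaves}

A non-algebraic manifold has few divisors, so theorem 2.1 rarely applies to $X$
itself. We call {\it tower} over $X$ a map $\pi:Y\rightarrow X$ which is a finite
composition of modifications between compact manifolds and of projectivizations of
holomorphic vector bundles. For such a map $\pi_*\OO_Y=\OO_X$ and
$R^i\pi_*\OO_Y=0$ for $i>0$ (see [17] for modifications). Hence
\begin{equation}
H^2(Y,\OO)=\pi^*H^2(X,\OO).
\end{equation}

\begin{lem}
Let $\pi:Y\rightarrow X$ be a tower. If $Y$ satisfies the Morse inequalities, then
so does $X$.
\end{lem}

\begin{proof}
A modification does not change the integrals $M_q$. Assume now that $\pi$ is a
$\P^r$-bundle. Let $h$ be a curvature form of $\OO(1)$ which is positive on the
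fibres. Choose a smooth splitting $TY=H\oplus V$, with $V$ the vertical bundle.
Dilate $V$ by the factor $\e^{-1/2}$. This multiplies the determinant of the
Hermitian form $\pi^*\t+\e h$ by $\e^{-r}$ and preserves its signature. The
resulting form converges uniformly to $\pi^*\t_{|H}\oplus h_{|V}$ as
$\e\rightarrow0$. Since $h^r$ has mass $1$ on each fibre, we get
$$
\e^{-r}M_q(\pi^*\t+\e h)\longrightarrow\binom{n+r}{r}M_q(\t).
$$
The same holds for $\t_{\f}$. It suffices to apply the Morse inequalities on $Y$
to $\pi^*\t+\e h$ and $\f\circ\pi$, and to let $\e\rightarrow0$.
\end{proof}

\begin{thm}
Let $X_0\subset X$ be the complement of a proper analytic subset. Let $\FF,\GG$ be
coherent sheaves on $X$ which are locally free on $X_0$. Let $b\in H^1(X,\FF)$, and
let $\sigma\in H^0(X,\GG)$ be not identically zero on $X_0$. Assume that for every
$\eta\in H^2(X,\OO)$ there is $a\in H^1(X_0,{\mathcal H}om(\FF,\GG))$ such that
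$$
\sigma\cdot\eta=a\cdot b \; \; \text{ in } \; H^2(X_0,\GG).
$$
Then $X$ satisfies the Morse inequalities.
\end{thm}

\begin{proof}
By a theorem of H.Rossi [15] and resolution of singularities, there is a
modification $\nu:X'\rightarrow X$, with $X'$ smooth, such that the sheaves
$F:=\nu^*\FF/\text{torsion}$ and $G:=\nu^*\GG/\text{torsion}$ are locally free.
Over $X_0$ they coincide with $\nu^*\FF$ and $\nu^*\GG$. The image of $b$ in
$H^1(X',F)$ is the class of an extension
$$
0\longrightarrow F\longrightarrow E\longrightarrow\OO_{X'}\longrightarrow0 .
$$
Let $Y$ be the manifold of pairs $(e,\ell)$, where $e$ is a line in $E$ and $\ell$
is a line in $G^*$ over the same point of $X'$. This is a tower
$\pi:Y\rightarrow X$. Consider
$$
Y_0:=\left\{(e,\ell)\in\pi^{-1}(X_0)\ / \ e\not\subset F \text{ and }
\ell(\sigma)\neq0\right\}.
$$
It is the complement of a proper analytic subset of $Y$.

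On $Y_0$ the line $e$ splits the pulled-back extension, so $\pi^*b=0$ there.
Moreover $\ell$ contains a unique linear form $\xi$ with $\xi(\sigma)=1$. This
defines a holomorphic map $\xi:\pi^*\GG\rightarrow\OO$ on $Y_0$. For
$\eta\in H^2(X,\OO)$ we infer
$$
\pi^*\eta=\xi\left(\pi^*(\sigma\cdot\eta)\right)=\xi\left(\pi^*a\cdot\pi^*b\right)=0
\; \; \text{ in } \; H^2(Y_0,\OO).
$$
After a further modification we can assume that $Y\setminus Y_0$ is a divisor. By
(4), theorem 2.1 applies to $Y$. We conclude with lemma 3.1.
\end{proof}

Note that $a$ is only required to exist on $X_0$. This is what allows us to work
over an affine subset of the base in the next section.

\section{Fibrations over projective manifolds}

\begin{defi}
A compact connected complex manifold $F$ is admissible if either $H^2(F,\OO)=0$,
or there exists $p\geq1$ such that $H^0(F,\Omega^p)\neq0$ and the cup product
$$
H^1(F,\Omega^1)\otimes H^1(F,\Omega^{p-1})\longrightarrow H^2(F,\Omega^p)
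$$
is onto.
\end{defi}

\begin{lem}
The following manifolds are admissible:

1) all compact connected complex manifolds of dimension at most $2$;

2) K\"ahler manifolds of dimension $d\geq3$ carrying a nonzero holomorphic form of
degree $d$ or $d-1$;

3) K\"ahler threefolds.
\end{lem}

\begin{proof}
For 1) we only need to consider a surface with $p_g=h^2(F,\OO)>0$. We take $p=2$.
By Serre duality $H^0(F,\Omega^2)\neq0$, and the pairing
$H^1(F,\Omega^1)\times H^1(F,\Omega^1)\rightarrow H^2(F,\Omega^2)\simeq\C$ is
perfect. So it suffices to check that $h^{1,1}>0$.

We use the following facts from [2], chapters IV and VI. If $b_1$ is even, then
$h^{1,1}=b^-+1>0$. If $b_1$ is odd, then $b^+=2p_g$ and $b^-=h^{1,1}$. In this case,
since $p_g>0$, the surface is a blow-up of a Kodaira surface or of a minimal
properly elliptic surface. Thus $c_1^2\leq0\leq c_2$, and
$b^+-b^-=(c_1^2-2c_2)/3\leq0$. We get $h^{1,1}\geq2p_g>0$.

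If $F$ is K\"ahler and $p\geq d-1$, the hard Lefschetz theorem shows that
multiplication by a K\"ahler class maps $H^{p-1,1}$ onto $H^{p,2}$. This proves 2).
A K\"ahler threefold with $H^2(F,\OO)\neq0$ carries a nonzero holomorphic $2$-form,
so 3) follows from 2).
\end{proof}

\begin{thm}
Assume some smooth modification of $X$ admits a surjective holomorphic map $f$ onto
a projective manifold $B$, whose general fibre is admissible. Then $X$ satisfies
the Morse inequalities.
\end{thm}

\begin{proof}
By lemma 3.1 we can assume that $f$ is defined on $X$. Write $\Omega^p_f$ for the
coherent sheaf of relative $p$-forms. The sheaves $R^qf_*\Omega_f^p$ are coherent
by Grauert's theorem, hence algebraic. Choose a nonempty affine Zariski open set
$U\subset B$ over which $f$ is a submersion and all these sheaves are locally free.
Their fibres over $U$ are then the cohomology groups of the fibres of $f$ (see [1],
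chapter III). Since $U$ is Stein, every coherent sheaf ${\mathcal S}$ on $X$
satisfies
\begin{equation}
H^q(f^{-1}U,{\mathcal S})=H^0(U,R^qf_*{\mathcal S}).
\end{equation}

Fix $y\in U$ such that $F=f^{-1}(y)$ is admissible. If $H^2(F,\OO)=0$, then
$H^2(f^{-1}U,\OO)=0$ by (5). Theorem 3.2 then applies with $X_0=f^{-1}U$,
$\FF=\GG=\OO$, $b=0$ and $\sigma=1$.

Otherwise let $p$ be as in definition 4.1. Choose an ample line bundle $A$ on $B$
such that all the sheaves $R^qf_*\Omega_f^j\otimes A$ are globally generated and
have no higher cohomology. By the Leray spectral sequence, the restriction maps
$$
H^q(X,\Omega_f^j\otimes f^*A)=H^0(B,R^qf_*\Omega_f^j\otimes A)
\longrightarrow H^q(F,\Omega^j)\otimes A_y
$$
are onto. We can thus find $\sigma\in H^0(X,\Omega_f^p\otimes f^*A)$ which is not
identically zero on $F$, and classes
$b_1,\ldots,b_N\in H^1(X,\Omega_f^1\otimes f^*A)$ whose restrictions span
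$H^1(F,\Omega^1)\otimes A_y$. Consider the morphism of coherent sheaves on $B$,
$$
\left(R^1f_*\Omega_f^{p-1}\right)^{\oplus N}\longrightarrow R^2f_*\Omega_f^p\otimes A,
\qquad (a_j)\mapsto\sum_ja_j\wedge b_j .
$$
It is onto at $y$, by admissibility and Nakayama's lemma. Replacing $U$ by a smaller
affine neighborhood of $y$, we can assume that it is onto over $U$. By Cartan's
theorem B it is then onto on sections over $U$.

Set $X_0=f^{-1}U$. In view of (5), every class in $H^2(X_0,\Omega_f^p\otimes f^*A)$
is of the form $\sum a_j\wedge b_j$ with $a_j\in H^1(X_0,\Omega_f^{p-1})$. This holds
in particular for $\sigma\cdot\eta$, where $\eta\in H^2(X,\OO)$. Therefore theorem
3.2 applies with
$$
\FF=(\Omega_f^1\otimes f^*A)^{\oplus N}, \qquad \GG=\Omega_f^p\otimes f^*A,
\qquad b=(b_1,\ldots,b_N). \qedhere
$$
\end{proof}

The algebraic reduction of $X$ is a holomorphic map with connected fibres from a
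smooth modification of $X$ onto a projective manifold of dimension $a(X)$ (see
[17]). If $a(X)\geq n-2$, its general fibre has dimension at most $2$. Lemma 4.2 and
theorem 4.3 thus prove assertion 1) of the Main Theorem.

\section{The Monge-Amp\`ere inequality}

For $q=1$ the Morse inequalities read $M_0(\t_{\f})\geq m(\t)$ for all smooth $\f$.
Assertion 2) of the Main Theorem is therefore a consequence of the following result,
which holds on any compact complex manifold. The separation argument is due to
A.Lamari [11] and Tosatti [16]. It is combined with a linear equation as in [12].

\begin{thm}
Let $\mu$ be a smooth volume form such that $M_0(\t_{\f})\geq\mu(X)$ for all
$\f\in{\mathcal C}^{\infty}(X,\R)$. Then $[MA](X,\t,\mu)$ has a solution.
\end{thm}

Let $W$ be the Fr\'echet space of smooth real $(n-1,n-1)$-forms. Let $W_0\subset W$
be the kernel of $dd^c$, and let $P\subset W$ be the open convex cone of positive
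definite forms. Every element of $P$ is $\chi^{n-1}$ for a unique Hermitian form
$\chi$ (see [14]). We set
$$
\Lambda(\chi^{n-1}):=\int_X\left(\frac{\mu}{\chi^n}\right)^{1/n}\chi^n
=\min\left\{\int_X\xi\wedge\chi^{n-1}\ / \ \xi>0,\ \xi^n\geq\mu\right\},
$$
where $\xi$ runs over Hermitian forms. The equality is the arithmetic-geometric
inequality, and it shows that the continuous function $\Lambda$ is concave on $P$.

\begin{lem}
Under the assumption of theorem 5.1, $\int_X\t\wedge\Sigma\geq\Lambda(\Sigma)$ for
all $\Sigma\in P\cap W_0$.
\end{lem}

\begin{proof}
Write $\Sigma=\chi^{n-1}$ and $g=(\mu/\chi^n)^{1/n}$. Set
$c=\Lambda(\Sigma)^{-1}\int_X\t\wedge\Sigma$. Since $\chi$ is Gauduchon, the range of
$\f\mapsto dd^c\f\wedge\Sigma$ consists of all smooth forms of top degree with zero
integral [9]. So there is a smooth $\f$ such that
$$
\t_{\f}\wedge\chi^{n-1}=c\,g\,\chi^n .
$$
The set $X(\t_{\f},0)$ is not empty, hence $c>0$. On this set the
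arithmetic-geometric inequality gives $\t_{\f}^n\leq c^ng^n\chi^n=c^n\mu$. Therefore
$\mu(X)\leq M_0(\t_{\f})\leq c^n\mu(X)$, and $c\geq1$.
\end{proof}

\begin{proof}[Proof of theorem 5.1]
By lemma 5.2, the open convex set
$\{(\Sigma,x)\in P\times\R\, / \,x<\Lambda(\Sigma)\}$ does not meet the linear
subspace $\{(\Sigma,\int_X\t\wedge\Sigma)\, / \,\Sigma\in W_0\}$. The Hahn-Banach
theorem provides a continuous linear form $(\Sigma,x)\mapsto T(\Sigma)-cx$ which is
positive on the first and zero on the second. Letting $x\rightarrow-\infty$ shows that
$c\geq0$. Moreover $c\neq0$, because $\o^{n-1}\in P\cap W_0$. We normalize $c=1$.
Then $T$ is a real $(1,1)$-current such that
$$
T\geq\Lambda \text{ on } P \; \; \text{ and } \; \; T=\t \text{ on } W_0 .
$$
In particular $T$ is positive.

The range of $dd^c$ on $W$ contains that of the elliptic operator
$u\mapsto dd^c(u\o^{n-1})$, so it has finite codimension and is closed. Hence $T-\t$
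factors continuously through $dd^c$. Thus $T=\t+dd^c\f$ for some distribution $\f$,
which is represented by a $\t$-psh function.

It remains to estimate $T_{ac}$. In a chart, let $\chi$ be a Hermitian form with
constant coefficients and let $\rho\geq0$ be a test function. We apply
$T\geq\Lambda$ to $\rho\chi^{n-1}+\e\o^{n-1}$, use the expression of $\Lambda$ as a
minimum, and let $\e\rightarrow0$. This gives
$T\wedge\chi^{n-1}\geq(\mu/\chi^n)^{1/n}\chi^n$ as measures. Using a countable dense
set of forms $\chi$, we infer that at almost every point,
$$
T_{ac}\wedge\chi^{n-1}\geq\left(\frac{\mu}{\chi^n}\right)^{1/n}\chi^n
\; \; \text{ for all } \chi>0 .
$$
At such a point take $\chi=T_{ac}+\e\o$. The left hand side is at most $\chi^n$, so
$(T_{ac}+\e\o)^n\geq\mu$. Letting $\e\rightarrow0$ yields $T_{ac}^n\geq\mu$.
\end{proof}

This completes the proof of the Main Theorem.

\section{Generalizations and applications}

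\subsection{Other manifolds}

By theorem 5.1, both assertions of the Main Theorem hold whenever $X$ satisfies the
Morse inequalities. Besides the fibrations of theorem 4.3, theorem 3.2 covers the
following cases, where $\GG=\OO$ and $\sigma=1$:
\begin{itemize}
\item $H^2(X,\OO)$ is spanned by products of classes in $H^1(X,\OO)$. Take
$\FF=\OO^{\oplus N}$, and let the components of $b$ be a basis of $H^1(X,\OO)$.
\item There is $b\in H^1(X,\Omega^1)$ such that contraction with $b$ maps $H^1(X,TX)$
onto $H^2(X,\OO)$. Take $\FF=\Omega^1$. Neither positivity of $b$ nor
unobstructedness of deformations is needed.
\end{itemize}
In the rest of this section, $X$ is any manifold satisfying the Morse inequalities.

\subsection{Strong inequalities for a class}

The next statement has the form of Theorem 0.1, although there is no line bundle.

\begin{cor}
For every $\alpha\in H^{1,1}_{BC}(X,\R)$ there are numbers
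$h_0(\alpha),\ldots,h_n(\alpha)\geq0$ such that, for every smooth $\t\in\alpha$ and
every $q$,
$$
h_q(\alpha)\leq M_q(\t) \; \; \text{ and } \; \;
\sum_{j=0}^q(-1)^{q-j}h_j(\alpha)\leq S_q(\t).
$$
Moreover $\sum_j(-1)^jh_j(\alpha)=\int_X\alpha^n$.
\end{cor}

\begin{proof}
Set $s_q=\inf_{\t\in\alpha}S_q(\t)$. By the Morse inequalities these numbers are
finite and $h_q(\alpha):=s_q+s_{q-1}\geq0$. The alternating sum in the statement
equals $s_q$. Finally $S_q+S_{q-1}=M_q$ and $S_n(\t)=(-1)^n\int_X\alpha^n$.
\end{proof}

\subsection{Logarithmic poles}

The freedom in the choice of $\mu$ allows us to concentrate mass as in [8].

\begin{cor}
Let $x_1,\ldots,x_N$ be distinct points of $X$, and let $\tau_j>0$ satisfy
$\sum\tau_j^n<m(\t)$. Then there is a $\t$-psh function $\f$ such that
$\f\leq\tau_j\log|z|^2+O(1)$ in coordinates centered at $x_j$, for each $j$.
\end{cor}

\begin{proof}
Fix small coordinate balls $B_j$ centered at $x_j$, with disjoint closures, on which
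$\t=dd^c\rho_j$ with $\rho_j$ bounded. Set $g_j=\tau_j\log(|z|^2+\e^2)$ and
$G_j=dd^cg_j>0$. The mass of $G_j^n$ on $\C^n$ is $\tau_j^n$. So there is a smooth
volume form $\mu_{\e}$ of mass $m(\t)$ which dominates $G_j^n$ on each $B_j$. Let
$\f_{\e}$ solve $[MA](X,\t,\mu_{\e})$, with $\sup_X\f_{\e}=0$.

By the arithmetic-geometric inequality, $\t_{\f_{\e}}\wedge G_j^{n-1}\geq G_j^n$ on
$B_j$. Thus $\f_{\e}+\rho_j-g_j$ is subharmonic for the metric $G_j$. The maximum
principle gives $\f_{\e}\leq g_j+C$ on $B_j$, with $C$ independent of $\e$. Any
cluster point of $(\f_{\e})$ in $L^1(X)$, as $\e\rightarrow0$, has the required poles.
\end{proof}

\subsection{K\"ahler currents}

Recall that $X$ has the {\it bounded mass property} if $\int_X(\o+dd^cu)^n$ is
bounded over all smooth $\o$-psh functions $u$. On such a manifold, a closed positive
$(1,1)$-current of positive mass forces $X$ to be bimeromorphic to a K\"ahler manifold
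([5], Theorems B and C). On the latter manifolds, a class containing a positive
current with $\int_XT_{ac}^n>0$ contains a K\"ahler current, and its volume is the
supremum of these integrals [3]. Theorem 5.1 therefore yields the following.

\begin{cor}
Assume $X$ has the bounded mass property. If $m(\t)>0$, then $X$ is bimeromorphic to
a K\"ahler manifold, and the class of $\t$ contains a K\"ahler current and has volume
at least $m(\t)$.
\end{cor}

\end{document}
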